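# Bach-flat steady Ricci solitons are Ricci-flat or the Bryant soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a complete steady gradient Ricci soliton with vanishing Bach tensor is either Ricci-flat or, up to scaling, the Bryant soliton. No assumption is made on the sign or size of the curvature, on the potential, or on the geometry at infinity. In dimensions $n\ge4$ this was known for solitons with positive Ricci curvature whose scalar curvature attains its maximum.

## 1. Introduction

A *steady soliton* is a complete connected Riemannian manifold $(M^n,g)$ with a function $F$ such that $\operatorname{Ric}=\nabla^2F$. For $n\ge3$ the Cotton and Bach tensors are
$$C_{ijk}=\nabla_iR_{jk}-\nabla_jR_{ik}-\tfrac1{2(n-1)}(g_{jk}\nabla_iR-g_{ik}\nabla_jR),\qquad B_{ij}=\tfrac1{n-2}(\nabla_kC_{kij}+R_{kl}W_{ikjl}).$$
Einstein metrics and locally conformally flat metrics have $B=0$. In dimension four, so do half conformally flat metrics and conformally Einstein metrics.

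### Known results

Cao and Chen [5] proved that a locally conformally flat steady soliton is flat or the Bryant soliton. For $n\ge4$ this was also obtained by Catino and Mantegazza [8]. The conclusion "Ricci-flat or Bryant" has since been proved under each of the following weaker hypotheses:

* $n=4$ and $g$ is half conformally flat (Chen–Wang [10]);
* the Weyl tensor is harmonic (Kim [13, 14]; see also Li [15]);
* the Cao–Chen tensor $D$ vanishes (Cao–Chen [5, 6] for $n=3,4$, and Cao–Yu [7] for $n\ge5$).

Bach-flat *shrinking* solitons were classified without further assumptions in [6]. In the steady case the best previous result known to us is due to Cao, Catino, Chen, Mantegazza and Mazzieri [4]. For $n\ge4$ they show that a Bach-flat steady soliton is the Bryant soliton **provided that $\operatorname{Ric}>0$ and $R$ attains its maximum**. For $n=3$ they show that $\operatorname{div}B=0$ implies local conformal flatness.

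### The new result

We remove both extra hypotheses, in every dimension.

**Theorem 1.** *A steady soliton $(M^n,g,F)$, $n\ge3$, with $B=0$ is either Ricci-flat or isometric, up to scaling, to the Bryant soliton. More precisely, it suffices to assume:*

* *for $n=3,4$: $\;B(\nabla F,\cdot)=0$;*
* *for $n=5$: $\;B(\nabla F,\cdot)=0$ and $\langle B,\operatorname{Ric}\rangle=0$;*
* *for $n\ge6$: $\;B(\nabla F,\cdot)=0$, $\langle B,\operatorname{Ric}\rangle=0$ and $B(\nabla R,\nabla R)=0$.*

Both alternatives are Bach-flat, so this is a complete classification. It contains the theorems of [5], [8] and [10] on steady solitons, and the theorem of [4] for $n\geq4$. Since solitons are real analytic [12], it also gives the following.

**Corollary 2.** *A four-dimensional steady soliton that is conformal to an Einstein metric on some nonempty open set is Ricci-flat or the Bryant soliton.*

### Method

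The hypotheses of [4] make $F$ proper with linear growth, and this justifies an integration by parts. In general $F$ may have noncompact level sets and may be unbounded below, and no curvature bound is available.

We use instead that Bach-flatness gives ordinary differential equations for parts of the Ricci tensor along the orbits of $\nabla F$ (Section 2). For $n\le4$ we combine these with cutoff functions built from the heat semigroup (Sections 3 and 4). For $n\ge5$ there is one more equation. It gives pointwise pinching estimates where the Ricci tensor is small (Section 5), and a Liouville argument finishes the proof (Section 6).

## 2. Equations along the orbits of $\nabla F$

From now on $g$ is not Ricci-flat. Put
$$m=n-1,\qquad X=\nabla F,\qquad u=|X|,\qquad L=\Delta+X.$$
For a function $\varphi$ on $M$ write $\varphi'=X\varphi$. Integrals are over $M$ with respect to Riemannian volume unless indicated otherwise. Metric balls are denoted by $\mathbb B(x,r)$.

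By B.-L. Chen's theorem [9] and the strong maximum principle, $R>0$. After scaling, the standard soliton identities [11] read
$$R+u^2=1,\quad \nabla R=-2\operatorname{Ric}(X),\quad \operatorname{div}X=R,\quad LR=-2|\operatorname{Ric}|^2,$$
$$\Delta R_{ij}+\nabla_XR_{ij}=-2R_{ikjl}R_{kl}.$$
In particular $X$ is bounded, so its orbits are defined for all times. The open set $M^*=\{u>0\}$ is invariant under the flow of $X$. It has full measure because $\operatorname{div}X>0$.

On $M^*$ let $\nu=X/u$, and let $\top$ denote projection onto $\nu^\perp$. Define
$$\lambda=\operatorname{Ric}(\nu,\nu),\quad w=\operatorname{Ric}(\nu)^\top,\quad \mu=\frac{R-\lambda}m,\quad S=(\operatorname{Ric}-\mu g)|_{\nu^\perp},\quad s=|S|.$$
Then $S$ is trace-free, and
$$\nabla u=\lambda\nu+w,\qquad u'=u\lambda,\qquad R'=-2u^2\lambda,\qquad \nabla^\top R=-2uw,\qquad \nabla_X\nu=w .$$
We also put
$$a=\frac{2m}{m-1},\qquad K=R-2\lambda+m(m-1)\frac{\mu^2}{u^2}.$$
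When $S=0$, the function $K$ is the scalar curvature of the level set of $F$.

**Lemma 2.1.** *With $\Theta=\frac{R'}{2m}+\frac{R^2-|\operatorname{Ric}|^2}{m(m-1)}$, every steady soliton satisfies*
$$-(m-1)B=\nabla_X\operatorname{Ric}+\frac{m-1}{2m}\nabla^2R+\frac{m-3}{m-1}\operatorname{Ric}^2+\frac{nR}{m(m-1)}\operatorname{Ric}-\Theta g.\tag{2.1}$$

*Proof.* Commuting derivatives and expanding the Weyl tensor give
$$\nabla_kC_{kij}=\Delta R_{ij}+R_{ikjl}R_{kl}-R_{ik}R_{kj}-\tfrac{m-1}{2m}\nabla_i\nabla_jR-\tfrac{\Delta R}{2m}g_{ij},$$
$$W_{ikjl}R_{kl}=R_{ikjl}R_{kl}-\tfrac1{m-1}\big(|\operatorname{Ric}|^2g_{ij}+RR_{ij}-2R_{ik}R_{kj}\big)+\tfrac R{m(m-1)}(Rg_{ij}-R_{ij}).$$
Add these and use the identities for $\Delta R_{ij}$ and $\Delta R$. ∎

**Lemma 2.2.** *If $B(X,\cdot)=0$, then on $M^*$*
$$\lambda'=-\lambda+\lambda^2+m\mu^2+3|w|^2-\frac{s^2}{m-1},\tag{2.2}$$
$$(\nabla_Xw)^\top=aSw-Rw,\tag{2.3}$$
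$$\operatorname{div}(u^jw)=u^{j-1}\Big(\frac m{m-1}s^2+(j-2)|w|^2\Big),\tag{2.4}$$
$$u\nabla^\top\lambda=(a+1)Sw-(m-1)\mu w,\tag{2.5}$$
$$K'=-2\mu K+2\Big(1+\frac{(m-1)\mu}{u^2}\Big)\Big(\frac{s^2}{m-1}-3|w|^2\Big).\tag{2.6}$$

*Proof.* Let $Z=\operatorname{Ric}(X)=u(\lambda\nu+w)$. Then $(\nabla_X\operatorname{Ric})X=\nabla_XZ-\operatorname{Ric}(Z)$ and $\nabla_X\nabla R=-2\nabla_XZ$. So (2.1), applied to $X$, gives
$$\nabla_XZ=a\operatorname{Ric}(Z)-\frac{nR}{m-1}Z+m\Theta X.$$
The normal and tangential parts of this equation are
$$\lambda'+\lambda^2-|w|^2=a(\lambda^2+|w|^2)-\frac{nR\lambda}{m-1}-u^2\lambda+\frac{R^2-|\operatorname{Ric}|^2}{m-1},$$
$$(\nabla_Xw)^\top+2\lambda w=aSw+a(\lambda+\mu)w-\frac{nR}{m-1}w.$$
Since $R=\lambda+m\mu$ and $|\operatorname{Ric}|^2=\lambda^2+m\mu^2+2|w|^2+s^2$, these are (2.2) and (2.3).

Next,
$$\operatorname{div}(uw)=\operatorname{div}Z-\operatorname{div}(\lambda X)=|\operatorname{Ric}|^2-\lambda-\lambda'.$$
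With (2.2) and $w(u)=|w|^2$, this gives (2.4). The tangential part of $\nabla(u\lambda)=\nabla(Xu)=\nabla_X\nabla u+\operatorname{Ric}(\nabla u)$, together with (2.3), gives (2.5).

Finally, write (2.2) as
$$\lambda'=-u^2\lambda-m\mu(\lambda-\mu)+3|w|^2-\frac{s^2}{m-1}.$$
Differentiating $K$, with $m\mu'=R'-\lambda'$, gives (2.6). ∎

Identity (2.4) is a form of the divergence identity used in [4, 6]. By (2.3), on each orbit $w$ vanishes either identically or nowhere.

**Lemma 2.3.** *If $n\ge5$, $B(X,\cdot)=0$ and $\langle B,\operatorname{Ric}\rangle=0$, then on $M^*$*
$$(s^2)'=\frac{2n}{m-1}\big(\operatorname{tr}S^3-(R-2\mu)s^2\big)-\frac{2(m-3)}{m-1}S(w,w)-\frac{2(m-1)}mu^2|w|^2.\tag{2.7}$$

*Proof.* We have $(\operatorname{div}B)(X)=\operatorname{div}(B(X))-\langle B,\operatorname{Ric}\rangle=0$. The identity $\nabla_jB_{ij}=\frac{n-4}{(n-2)^2}C_{ijk}R_{jk}$ (see [4, §4]) therefore gives $C_{ijk}X_iR_{jk}=0$.

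Put $N=|\operatorname{Ric}|^2$, $T=\operatorname{tr}\operatorname{Ric}^3$ and $H=\langle\operatorname{Ric},\nabla^2R\rangle$. Note that $X_i\nabla_jR_{ik}=-\frac12\nabla_j\nabla_kR-R_{ji}R_{ik}$. The equations $C_{ijk}X_iR_{jk}=0$ and $\langle B,\operatorname{Ric}\rangle=0$ become
$$\tfrac12N'+\tfrac12H+T-\tfrac1{2m}\big(RR'+\tfrac12|\nabla R|^2\big)=0,$$
$$\tfrac12N'+\tfrac{m-1}{2m}H+\tfrac{m-3}{m-1}T+\tfrac n{m(m-1)}RN-\Theta R=0.$$
Eliminating $H$, we obtain
$$N'=\tfrac2{m-1}\big(nT-(n+1)RN+R^3\big)+\tfrac1mRR'-\tfrac{m-1}{2m}|\nabla R|^2.\tag{2.8}$$
Here $|\nabla R|^2=4u^2(\lambda^2+|w|^2)$ and
$$T=\lambda^3+m\mu^3+3\mu s^2+\operatorname{tr}S^3+3(\lambda+\mu)|w|^2+3S(w,w).$$

Let $N_0=-2u^2\lambda(\lambda+\mu)-2m\mu(\lambda-\mu)^2$. By (2.2) and (2.3), the left side of (2.8) is
$$N_0+(s^2)'+4aS(w,w)-4R|w|^2+2(\lambda-\mu)\Big(3|w|^2-\frac{s^2}{m-1}\Big).$$
The right side is
$$\begin{aligned}N_0&+\tfrac2{m-1}\Big[n\operatorname{tr}S^3+3nS(w,w)+\big(3n\mu-(n+1)R\big)s^2+\big(3n(\lambda+\mu)-2(n+1)R\big)|w|^2\Big]\\&-\tfrac{2(m-1)}mu^2|w|^2.\end{aligned}$$
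Comparing the two and using $R=\lambda+m\mu$ gives (2.7). ∎

**Reduction.** It suffices to prove that $w\equiv0$ on $M^*$. Indeed, (2.4) then gives $S\equiv0$. On $M^*$ the smooth tensor $D$ of Cao and Chen satisfies [4, Lemma 2.5]
$$|D|^2=\frac{2u^2s^2}{(n-2)^2}+\frac{2u^2|w|^2}{(n-1)(n-2)},$$
so $D\equiv0$. A steady soliton with $D\equiv0$ is Ricci-flat or, up to scaling, the Bryant soliton. This is [5] for $n=3$, where $D$ is the Cotton tensor, [6, Theorem 1.4] for $n=4$, and [7] for $n\ge5$.

## 3. Volume growth and cutoff functions

This section does not use the Bach tensor. Constants depend only on $n$.

The operator $L$ is symmetric with respect to $d\omega=e^FdV$. Its Bakry–Émery Ricci tensor vanishes:
$$\tfrac12L|\nabla\varphi|^2=|\nabla^2\varphi|^2+\langle\nabla\varphi,\nabla L\varphi\rangle .$$
Let $P_\tau=e^{\tau L}$ be the minimal heat semigroup, with kernel measures $p_\tau(x,\cdot)$. We use the following standard facts about complete weighted manifolds with nonnegative Bakry–Émery Ricci tensor [1, 2, 19]. None requires a curvature bound.

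* $P_\tau1=1$, and $|\nabla P_\tau\varphi|\le P_\tau|\nabla\varphi|$ for Lipschitz $\varphi$.
* The relative entropy of $p_\tau(x,\cdot)$ with respect to $p_\tau(y,\cdot)$ is at most $d(x,y)^2/4\tau$. This is Wang's log-Harnack inequality.
* If $v=P_\tau v_0$ for a smooth compactly supported probability density $v_0$, then $-\int v\log v\,d\omega$ is locally absolutely continuous on $[0,\infty)$, with derivative $\int|\nabla v|^2v^{-1}d\omega$.

By minimality, if $\varphi\ge0$ is continuous and $L\varphi\le A$ in the barrier sense for a constant $A\geq 0$, then $P_\tau\varphi\le\varphi+A\tau$. Since $LF=1$, $|\nabla F|\le1$ and $Le^{-F}=-Re^{-F}$, we have
$$P_\tau F=F+\tau,\qquad P_\tau e^{-F}\le e^{-F},\qquad \int P_\tau\varphi\,dV\le\int\varphi\,dV\quad(\varphi\ge0).\tag{3.1}$$
The third statement follows from the second by symmetry of $P_\tau$.

The next lemma adapts the entropy arguments of Perelman [18] and Bamler [3]. We give a proof because our curvature may be unbounded. For earlier volume estimates on steady solitons see [16, 20].

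**Lemma 3.1.** *$\operatorname{Vol}\mathbb B(o,r)\le Cr^n$ for all $o\in M$ and $r>0$.*

*Proof.* For small $\delta<r$, let $\rho_0=\varphi^2$ with $\int\rho_0\,dV=1$, where $\varphi$ is a fixed bump function rescaled to $\mathbb B(o,\delta)$ in normal coordinates. Put
$$v=P_\tau(e^{-F}\rho_0),\qquad \rho_\tau=e^Fv,\qquad G=|\nabla v|^2/v,$$
$$\mathcal S(\tau)=-\int\rho_\tau\log\rho_\tau\,dV,\qquad \mathcal F(\tau)=\int G\,d\omega-1.$$
If $\delta$ is small enough, then $\mathcal S(0)\le n\log\delta+C$ and $\mathcal F(0)\le C\delta^{-2}$. By the third fact above and (3.1), $d\mathcal S/d\tau=\mathcal F$.

The functions $v$, $|\nabla v|$ and $Lv$ lie in $L^1(\omega)$. Hence $\int Lv\,d\omega=0$ and $\int Xv\,d\omega=-\int v\,LF\,d\omega=-1$. The Cauchy–Schwarz inequality then gives $\mathcal F\ge0$. Also
$$\int v\,\Delta\log v\,d\omega=\int(Lv-Xv-G)\,d\omega=-\mathcal F.$$

Bochner's formula gives $(\partial_\tau-L)G=-2v|\nabla^2\log v|^2$. Fix $\tau_1\ge0$. For $\tau\geq\tau_1$ the function $P_{\tau-\tau_1}G_{\tau_1}-G_\tau$ is nonnegative, by the gradient estimate and Cauchy–Schwarz. It solves the heat equation with source $2v|\nabla^2\log v|^2$, so it dominates the minimal solution given by Duhamel's formula. Integrating against $\omega$, we get
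$$\mathcal F(\tau_1)-\mathcal F(\tau_2)\ge2\int_{\tau_1}^{\tau_2}\!\!\int v|\nabla^2\log v|^2d\omega\,d\tau\ge\frac2n\int_{\tau_1}^{\tau_2}\mathcal F^2d\tau.$$
Thus $\mathcal F(\tau)\le n/(2\tau+c\delta^2)$, and therefore $\mathcal S(r^2)\le n\log r+C$.

Let $\mathbb B=\mathbb B(o,r)$ and $\tilde\rho=e^FP_{r^2}(e^{-F}1_{\mathbb B})/\operatorname{Vol}\mathbb B$. By (3.1), $\tilde\rho\le1/\operatorname{Vol}\mathbb B$. Both $\rho_{r^2}dV$ and $\tilde\rho\,dV$ are averages of measures $p_{r^2}(x,\cdot)$ with $x\in\mathbb B$. The log-Harnack inequality and joint convexity of relative entropy give
$$1\ge\int\rho_{r^2}\log\frac{\rho_{r^2}}{\tilde\rho}\,dV\ge\log\operatorname{Vol}\mathbb B-\mathcal S(r^2).\qquad∎$$

**Lemma 3.2.** *Let $o\in M$ and normalize $F(o)=0$. For every large $r$ there is a smooth function $\eta>0$ such that*

1. *$\eta\ge1$ on $\mathbb B(o,r)$;*
2. *$L\eta\le r^{-2}\eta$, with equality on $\{F\le r^2\}$;*
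3. *$\int\eta^2\le Cr^{n+1}$, $\ \int(R\eta^2+|\nabla\eta|^2)\le Cr^{n-1}$ and $\ \int(R|\nabla\eta|^2+|\nabla^2\eta|^2)\le Cr^{n-3}$.*

*Proof.* We first locate the heat kernel, following Bamler's variance estimate [3]. Along a minimizing geodesic of length $d$ from $x$ to $y$, use the second variation formula with the weights $\cos(\pi t/2d)$ and $\sin(\pi t/2d)$. The Ricci terms cancel the drift terms, and we get $(L_x+L_y)d\le m\pi^2/4d$ in the barrier sense. So $(L_x+L_y)d^2\le C$, and hence
$$\iint d(x,y)^2\,p_\tau(o,dx)\,p_\tau(o,dy)\le C\tau.$$
Writing $d_z=d(z,\cdot)$, we conclude that there is a point $z$ with $P_{2r^2}d_z(o)\le Cr$. By (3.1), $|F(z)-2r^2|\le Cr$.

The weight $t/d$ and the bound $|\nabla F|\le1$ give $Ld_o\le m/d_o+1$. Hence $L\sqrt{1+d_o^2}\le C$ and $P_td_o\le1+d_o+Ct$. Since $P_{2r^2}d_z$ is $1$-Lipschitz, it follows that
$$P_{2r^2+t}\,d_z\le C_1r\quad\text{on }\mathbb B(o,r),\qquad 0\le t\le r.\tag{3.2}$$

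Choose a smooth function $0\le\zeta\le1$ that equals $1$ on $\mathbb B(z,2C_1r)$, is supported in $\mathbb B^*=\mathbb B(z,4C_1r)$, and has $|\nabla\zeta|\le C/r$. With $A=2e^3$ define
$$\eta=\frac Ar\int_0^\infty e^{-\tau/r^2}P_\tau\zeta\,d\tau,\qquad\text{so that}\qquad L\eta=\frac\eta{r^2}-\frac{A\zeta}r.$$
Property 1 follows from (3.2) and Markov's inequality. Property 2 holds because $\mathbb B^*\subset\{F>r^2\}$ for large $r$.

The bounded function $\varphi=\tanh((F-F(z))/r)$ satisfies $L\varphi\ge cr^{-1}1_{\mathbb B^*}$ for $r\ge4$. Therefore $\int_0^\infty P_\tau1_{\mathbb B^*}d\tau\le Cr$, which gives $\eta\le C$ and $|\nabla\eta|\le C/r$. By (3.1), $\eta$ and $|\nabla\eta|$ also lie in $L^1(dV)$, and hence in $L^2(dV)$. We have
$$\tfrac12L\eta^2=|\nabla\eta|^2+\frac{\eta^2}{r^2}-\frac Ar\eta\zeta,\qquad \tfrac12L|\nabla\eta|^2=|\nabla^2\eta|^2+\frac{|\nabla\eta|^2}{r^2}-\frac Ar\langle\nabla\eta,\nabla\zeta\rangle.$$
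Integrate these against $\theta^2dV$, where $\theta\uparrow1$ are compactly supported cutoffs with $\sup|\nabla\theta|\to0$, and use $\operatorname{div}X=R$. The terms containing $\nabla\theta$ vanish in the limit, after one of them is absorbed into $\int\theta^2|\nabla^2\eta|^2$. We obtain
$$\int\Big(|\nabla\eta|^2+\frac{\eta^2}{r^2}+\frac R2\eta^2\Big)\le\frac Cr\operatorname{Vol}\mathbb B^*,\qquad \int\Big(|\nabla^2\eta|^2+\frac R2|\nabla\eta|^2\Big)\le\frac C{r^3}\operatorname{Vol}\mathbb B^*.$$
Lemma 3.1 now gives property 3. ∎

## 4. Proof of Theorem 1 for $n=3,4$

Assume $B(X,\cdot)=0$. Fix $o\in M^*$, normalize $F(o)=0$, and take $\eta$ from Lemma 3.2. Since $n\le4$,
$$\int\eta^2\le Cr^5,\qquad\int(R\eta^2+|\nabla\eta|^2)\le Cr^3,\qquad\int(R|\nabla\eta|^2+|\Delta\eta|^2)\le Cr.\tag{4.1}$$
In Steps 1–3, integrations by parts are first performed with an additional cutoff $\theta$ as above. The resulting errors disappear in the limit because $\eta\in L^2$.

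**Step 1. An estimate for $s$ and $w$.** Let $\alpha=1/12$. The field $u^3w=u^2\operatorname{Ric}(X)-\operatorname{Ric}(X,X)X$ is smooth on $M$. By (2.4) and $R+2\alpha u^2\ge2\alpha$,
$$\operatorname{div}(R^{-\alpha}u^3w)\ge R^{-\alpha}u^2\big(s^2+2\alpha|w|^2/R\big).$$
Multiply by $\eta^2$, integrate by parts, and use Cauchy–Schwarz. Since $R\le1$, Hölder's inequality and (4.1) give
$$\int u^2\eta^2\Big(s^2+\frac{|w|^2}R\Big)\le C\int R^{1-\alpha}|\nabla\eta|^2\le Cr^{1-\alpha}r^{3\alpha}=Cr^{7/6}.\tag{4.2}$$

**Step 2. An estimate for $\lambda_-=\max(-\lambda,0)$.** The field $u^2\lambda_-X$ is locally Lipschitz on $M$. By (2.2), almost everywhere
$$\operatorname{div}(u^2\lambda_-X)\le u^2(s^2-3\lambda_-^2).$$
Multiply by $\eta^2$, integrate by parts, and use $X\eta\le r^{-2}\eta+|\Delta\eta|$. This gives
$$3\int u^2\lambda_-^2\eta^2\le\int u^2s^2\eta^2+2\int u^2\lambda_-\eta\,(r^{-2}\eta+|\Delta\eta|).$$
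By Cauchy–Schwarz (applied before removing $\theta$), (4.1) and (4.2), the function $\mathcal A=u\eta(s+\lambda_-)+|\Delta\eta|$ satisfies
$$\int\mathcal A^2\le Cr^{7/6}.\tag{4.3}$$

**Step 3. Transport of $|w|$.** Let $\Phi=\min(1,r|w|)^{2/3}$. By (2.3), $\Phi$ is locally Lipschitz along each orbit, and
$$\Phi'+R\Phi\ge(R/3-as)\Phi.$$
Let $\chi$ be the piecewise linear function of $F$ that rises from $0$ to $1$ on $[-1,1]$, falls to $0$ on $[1,r^2]$, and vanishes elsewhere. Put $\varphi=u^2\Phi\eta^2\chi$. On the support of $\chi$ we have $X\eta\ge-|\Delta\eta|$. Hence
$$\varphi'+R\varphi\ge\tfrac12u^4\Phi\eta^21_{\{|F|<1\}}+\tfrac13R\varphi-C\chi u\eta\Phi\mathcal A-2r^{-2}u^2\eta^2\Phi.\tag{4.4}$$
The derivative $\varphi'$ is locally bounded. Differentiating the change of variables formula for the flow of $X$ gives $\int\theta(\varphi'+R\varphi)=-\int\varphi\,X\theta$, and this tends to $0$ as $\theta\uparrow1$.

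Let $I=\int R\varphi$, which is finite, and let $J=\int u^2\eta^2\Phi^3/R$. Since $\Phi^3\le r^2|w|^2$, (4.2) gives $J\le Cr^{19/6}$. By the inequalities of Hölder and Young,
$$C\int\chi u\eta\Phi\mathcal A\le C\Big(\int\mathcal A^2\Big)^{1/2}I^{1/4}J^{1/4}\le Cr^{11/8}I^{1/4}\le\frac I3+Cr^{11/6},$$
$$r^{-2}\int u^2\eta^2\Phi\le r^{-2}J^{1/3}\Big(\int R\eta^2\Big)^{1/3}\Big(\int\eta^2\Big)^{1/3}\le Cr^{31/18}\le Cr^{11/6}.$$
Put $E_r=\mathbb B(o,r)\cap\{|F|<1\}$. Integrating (4.4), we conclude that
$$\int_{E_r}u^4\Phi\le Cr^{11/6}.\tag{4.5}$$

**Step 4. Conclusion.** Let $q(r)=\int_{E_r}u^3|w|^2$. By (4.2), $q(r)\le Cr^{7/6}$.

By (2.4), $\operatorname{div}(u^4w)\ge u^3|w|^2$. Since $w(F)=0$, we may test this inequality with $1_{\{|F|<1\}}$ times a radial cutoff. We also have $|w|\le8\Phi/r+r|w|^2/8$. With (4.5), this gives
$$q(r/2)\le\frac2r\int_{E_r}u^4|w|\le Cr^{-1/6}+\frac14q(r)$$
for all large $r$. Iterating, $q(r)\le Cr^{-1/6}+4^{-j}q(2^jr)$ for every $j$. The last term tends to $0$ as $j\to\infty$, so $q(r)\le Cr^{-1/6}$.

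Since $q$ is nondecreasing, $q\equiv0$, and so $w(o)=0$. The point $o$ was arbitrary, so $w\equiv0$. ∎

## 5. Pointwise estimates for $n\ge5$

In Sections 5 and 6 we assume $n\ge5$, $B(X,\cdot)=0$ and $\langle B,\operatorname{Ric}\rangle=0$. We also assume, **for contradiction, that $w\not\equiv0$**. The form $dF\wedge dR=-2u^2\nu^\flat\wedge w^\flat$ is real analytic [12], so the set $\{w\ne0\}$ is dense.

On $M^*$ put
$$\sigma=(s^2+|w|^2)^{1/2},\qquad\varrho=R+\sigma,\qquad Q=R-K.$$
In this section, constants $C$ and the constants implicit in $O(\cdot)$ depend only on $n$. The symbol $o(1)$ denotes a quantity that tends to $0$ uniformly as the value of $\varrho$ at the point under consideration tends to $0$.

The estimates all come from one fact: $R$ and $s^2$ cannot become negative along a complete orbit.

**Lemma 5.1.** *Where $\varrho$ is sufficiently small, $-C\sigma^2\le\lambda\le C(R+\sigma^2)$.*

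*Proof.* Let $E=u^{4n/(m(m-1))}s^2+16|w|^2$. The power of $u$ cancels the term $\lambda s^2$ in (2.7). So (2.3) and (2.7) give $|E'|\le(\frac18+C\varrho)E$ where $R\le\frac12$. Using also (2.2), choose $\varepsilon_1$ such that on $V=\{R+E\le\varepsilon_1\}$
$$u^2\ge\tfrac12,\qquad|E'|\le E/4,\qquad\lambda'\ge-\lambda-2E.$$
Consider an orbit with $R+2E<\varepsilon_1$ at time $0$.

Put $G=-\lambda-4E$. On $V\cap\{G>0\}$ we have $G'\le-G$ and $(R+E)'\ge G$. Suppose $G(0)>0$. Then in backward time the orbit stays in $V\cap\{G\geq G(0)\}$, and $R+E$ decreases at rate at least $G(0)$ forever. This is impossible, so $\lambda(0)\ge-4E(0)$.

Now suppose $\lambda(0)>16E(0)$. For $t\in[0,1]$, as long as the orbit is in $V$, we have $E(t)\le2E(0)$ and
$$\lambda(t)\ge\lambda(0)/3-4E(0)\ge\lambda(0)/12.$$
So $R$ decreases and the orbit stays in $V$ up to time $1$. Then $0<R(1)\le R(0)-\lambda(0)/12$, which gives $\lambda(0)\leq 12R(0)$. ∎

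Consequently there is $\varepsilon_0(n)>0$ such that on $\{\varrho\le\varepsilon_0\}$ we have $|\operatorname{Ric}|+|K|\le C\varrho$ and
$$Q=2\lambda+O(\varrho^2),\qquad2\mu=\frac{R+K}m+O(\varrho^2),\qquad Q'=-Q+O(\varrho^2),\tag{5.1}$$
$$K'=-\frac{(R+K)K}m+\frac{2s^2}{m-1}-6|w|^2+O(\varrho^2|K|+\varrho\sigma^2),\tag{5.2}$$
$$(|w|^2)'=(-2R+O(s))|w|^2,\tag{5.3}$$
$$(s^2)'=\frac{2n}{m-1}\big(\operatorname{tr}S^3-(R-2\mu)s^2\big)-b|w|^2,\qquad\text{where }1\le b\le3.\tag{5.4}$$

**Lemma 5.2.** *Let $p$ be a point with $w(p)\ne0$ and $\varrho(p)$ sufficiently small. Put $h=|K(p)|+\sigma(p)$. Then*
$$|w(p)|^2\le Ch\,s(p)^2.\tag{5.5}$$
*The point $p_1$ reached from $p$ at time $h^{-1/2}$ satisfies $\varrho(p_1)\le C\varrho(p)$ and*
$$K(p_1)=K(p)+o(1)h,\qquad s(p_1)=(1+o(1))s(p),\qquad Q(p_1)=o(1)h.\tag{5.6}$$

*Proof.* Note that $h\le C\varrho(p)$. Follow the orbit of $p$ forward for as long as $|K|+\sigma\le2h$ and $\varrho\le\varepsilon_0$. There $\varrho\le|Q|+2h$. If $\varepsilon_0$ was chosen small, (5.1) gives $|Q|'\le-|Q|/2+Ch^2$. Hence
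$$|Q(t)|\le C(\varrho(p)e^{-t/2}+h^2),\qquad\varrho(t)\le C\varrho(p),\qquad\int_0^t\varrho\le C(\varrho(p)+ht).\tag{5.7}$$
By (5.2)–(5.4), $|K'|\le C\varrho h$ and $\sigma'\le C\varrho h$. So for a small constant $c_0(n)$, and for $\varrho(p)$ small, both conditions persist on $[0,c_0/h]$.

On this interval $\int\varrho$ is bounded. Thus (5.3) gives $|w|^2\ge|w(p)|^2/C$. Also $(s^2)'\le C\varrho s^2-|w|^2$ and $s^2\ge0$, so
$$\int_0^{c_0/h}|w|^2dt\le Cs(p)^2.$$
This proves (5.5).

In particular, $|w|^2\le C\varrho s^2$ at all points where $\varrho$ is small. By (5.4), at such points
$$|(s^2)'|\le C\varrho s^2.\tag{5.8}$$
Finally, $\int_0^{h^{-1/2}}\varrho=o(1)$ by (5.7). So (5.6) follows from (5.7), (5.8) and $|K'|\le C\varrho h$. ∎

Where $K>0$, define
$$x=\sqrt{\frac m{m-1}}\;\frac sK .$$
Let $x_*=2/3$ if $n=5$, and $x_*=1$ if $n\ge6$. The next lemma is the key step. It says that an orbit with $w\ne0$ can never resemble an orbit far out on the Bryant soliton.

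**Lemma 5.3.** *For every $x_1\in(0,x_*)$ there is $\delta>0$ such that the set*
$$\mathcal T=\{\,0<|w|\le s,\quad0<K\le\delta^2,\quad|Q|\le\delta K,\quad x\le x_1\,\}$$
*is empty.*

*Proof.* On $\mathcal T$ we have $\varrho\le4K$, $R=(1+O(\delta))K$ and $m\mu=(1+O(\delta))K$. By (5.5), $|w|^2\le CKs^2$. Okumura's inequality for trace-free symmetric tensors [17] gives
$$\operatorname{tr}S^3\le\frac{m-2}{\sqrt{m(m-1)}}s^3=\frac{m-2}m\,xKs^2.$$
Put $\gamma=\frac{n(m-2)}{m-1}=m-\frac2{m-1}$. Then (5.1)–(5.4) give $(Q/K)'=-Q/K+O(\delta^2)$ and
$$\begin{aligned}(\log K)'&=-\tfrac{2K}m\big(1-x^2+O(\delta)\big),\\ (\log s^2)'&\le-\tfrac{2K}m\big(\gamma(1-x)+O(\delta)\big)-|w|^2/s^2,\\ (\log|w|^2)'&=-\tfrac{2K}m\big(m+O(\delta+x)\big).\end{aligned}$$
In particular,
$$(\log x^2)'\le-\tfrac{2K}m\big((1-x)(\gamma-2-2x)+O(\delta)\big).$$
We have $\gamma=10/3$ for $m=4$, and $\gamma\ge9/2$ for $m\ge5$. So $(1-x)(\gamma-2-2x)$ has a positive lower bound on $[0,x_1]$.

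Fix $\delta$ small. Then, for some $c>0$, the following hold on $\mathcal T$:

* $(\log x)'\le-cK$ and $-CK^2\le K'<0$;
* $|w|<s$;
* $|Q|/K$ is strictly decreasing wherever it equals $\delta$.

Moreover $w$ cannot vanish along an orbit that meets $\mathcal T$. So $\mathcal T$ is forward invariant. Along an orbit in $\mathcal T$, the inequality $K'\ge-CK^2$ gives $\int_0^\infty K\,dt=\infty$. Therefore $x\to0$.

Now consider the positive function $\Xi=Ks^2/|w|^2$. It satisfies
$$\Xi'\le-\tfrac{2K}m\big(1+\gamma-m+O(\delta+x)\big)\Xi-K.$$
Here $1+\gamma-m=\frac{m-3}{m-1}\ge\frac13$. Hence $\Xi'\le-K$ for large $t$, and $\Xi$ becomes negative. This is a contradiction. ∎

**Proposition 5.4.** *Where $\varrho$ is sufficiently small,*
$$-o(1)\,s\le K\le\big(x_*^{-1}+o(1)\big)\sqrt{\tfrac m{m-1}}\;s,\qquad|w|^2\le Cs^3.$$

*Proof.* By density it suffices to consider a point $p$ with $w(p)\ne0$. Use the notation of Lemma 5.2. By (5.5), $h\le|K(p)|+2s(p)$. By (5.6), $0<R(p_1)=K(p)+o(1)h$. This gives the lower bound for $K$.

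Fix $0<x_0<x_1<x_*$, and suppose that $K(p)>0$ and $x(p)\le x_0$. Then $h\le3K(p)$. If $\varrho(p)$ is small enough, (5.6) and the estimate (5.5) at $p_1$ show that $p_1\in\mathcal T$. This contradicts Lemma 5.3, so the upper bound for $K$ holds.

Thus $h\le Cs(p)$, and (5.5) gives $|w|^2\le Cs^3$. ∎

## 6. Proof of Theorem 1 for $n\ge5$

We use a standard test function argument.

**Lemma 6.1.** *Let $Y$ be a locally Lipschitz vector field with $\operatorname{div}Y\ge0$ and $|Y|^p\le V(\operatorname{div}Y)^{p-1}$ almost everywhere. Assume $p>1$, $V\ge0$, and $\int_{\mathbb B(o,r)}V\le Cr^p$ for $r\ge1$. Then $\operatorname{div}Y=0$ almost everywhere.*

*Proof.* Let $\theta$ be a cutoff that equals $1$ on $\mathbb B(o,r)$, is supported in $\mathbb B(o,2r)$, and has $|\nabla\theta|\le2/r$. Integration by parts and Hölder's inequality give
$$\int\theta^p\operatorname{div}Y\le C\Big(\int_{M\setminus\mathbb B(o,r)}\theta^p\operatorname{div}Y\Big)^{1-1/p}.$$
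So $\operatorname{div}Y$ is integrable. The right side then tends to $0$ as $r\to\infty$. ∎

We recover the known fact that $\inf R=0$: otherwise Lemmas 3.1 and 6.1 would apply to $Y=X$ with $p=n$. So for $0<\varepsilon<\frac12$ the open set $\Omega=\{R<\varepsilon\}$ is nonempty. Put $\psi=(\varepsilon-R)_+$. On $\Omega$ we have $w(\psi)=2u|w|^2\ge0$, so (2.4) gives
$$\operatorname{div}(\psi u^3w)\ge\tfrac12\psi\sigma^2.\tag{6.1}$$
We shall show that $\sigma=0$ on $\Omega$ when $\varepsilon$ is small. This contradicts the density of $\{w\ne0\}$.

### The case $n=5$

Fix $\varepsilon$ small. Then $|w|^2\le C\sigma^3$ on $\Omega$. This follows from Proposition 5.4 where $\sigma<\varepsilon$, and it is trivial where $\sigma\ge\varepsilon$.

Let $Y=\operatorname{sech}^2(F)\,\psi u^3w$. Since $w(F)=0$, (6.1) gives
$$\operatorname{div}Y\ge\tfrac12\operatorname{sech}^2(F)\,\psi\sigma^2,\qquad|Y|^4\le Cu^2\operatorname{sech}^2(F)\,(\operatorname{div}Y)^3.$$
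Moreover $\operatorname{div}((1+\tanh F)X)\ge u^2\operatorname{sech}^2F$. By Lemma 3.1,
$$\int_{\mathbb B(o,r)}u^2\operatorname{sech}^2F\le\frac Cr\operatorname{Vol}\mathbb B(o,2r)\le Cr^4.$$
Lemma 6.1 with $p=4$ gives $\sigma=0$ on $\Omega$, as required.

### The case $n\ge6$

Now $x_*=1$. The hypotheses $B(X,\cdot)=0$ and $B(\nabla R,\nabla R)=0$ give $B(w,w)=0$. We need two more pointwise estimates.

**Lemma 6.2.** *Let $y=s^2-\frac{(m-1)(3m+1)}{2m}|w|^2$. Where $\varrho$ is small, $|w(y)|\le C\varrho|w|^2$.*

*Proof.* Write $\equiv$ for equality up to $O(\varrho|w|^2)$. By (2.2), (2.3) and (2.5),
$$\lambda',\ \mu',\ \Theta=O(\varrho),\qquad \nabla_Xw,\ \nabla^\top\lambda=O(\varrho|w|).$$
The field $[X,w]=\nabla_Xw-\operatorname{Ric}(w)$ has tangential part $O(\varrho|w|)$ and normal part $-2|w|^2\nu$. Hence $[X,w]\lambda\equiv0$.

By (2.5), $u\,w(\lambda)=(a+1)\operatorname{Ric}(w,w)-(a+m)\mu|w|^2$. Differentiate along $X$, and use (2.1) with $B(w,w)=0$:
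$$w(\lambda')\equiv(w(\lambda))'\equiv\frac{a+1}u(\nabla_X\operatorname{Ric})(w,w)\equiv-\frac{3m-1}{2mu}\nabla^2R(w,w).$$
From $\nabla R=-2(\lambda X+uw)$ we get $\nabla^2R(w,w)\equiv-u\,w(|w|^2)$. Thus $w(\lambda')\equiv\frac{3m-1}{2m}w(|w|^2)$.

On the other hand, differentiating (2.2) along $w$ gives $w(\lambda')\equiv3w(|w|^2)-w(s^2)/(m-1)$. Comparing the two expressions proves the lemma. ∎

**Lemma 6.3.** *There are positive constants $\beta,A_0,c_1,C_1$, depending only on $n$, with the following property. Where $\varrho$ is sufficiently small, the function $\kappa=K+\beta s$ satisfies $\beta s/2\le\kappa\le A_0s$, and $\varrho\le C(s+\lambda_+)$. If in addition $s>0$, then*
$$|\kappa'|\le C\varrho\kappa,\qquad R+n\frac{\kappa'}\kappa\ge c_1s-C_1\lambda_+.$$

*Proof.* For any fixed $\beta\in(0,1]$, the bounds on $\kappa$ and $|\kappa'|$ follow from Proposition 5.4, (5.2) and (5.8).

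We have $R=K+2\lambda+O(\varrho^2)$, $|K|+\sigma\le Cs$ and $\lambda\ge-Cs^2$. These give
$$\varrho\le C(s+\lambda_+),\qquad R=K+O(\lambda_+)+o(1)s.$$
Let $\Lambda=\frac{s^2}{m-1}-\frac{K^2}m$. Since $x_*=1$, Proposition 5.4 gives $\Lambda\ge-o(1)s^2$. By (5.2) and (5.8),
$$K'=2\Lambda+O(\lambda_+s)+o(1)s^2,\qquad s'\ge-C(s+\lambda_+)s.$$
Also $R\kappa\ge RK=K^2+O(\lambda_+s)+o(1)s^2$. Hence, with $C_2$ independent of $\beta$,
$$R\kappa+n\kappa'\ge K^2+2n\Lambda-(C_2\beta+o(1))s^2-C\lambda_+s\ge\Big(\frac1{m-1}-C_2\beta-o(1)\Big)s^2-C\lambda_+s.$$
Choose $\beta$ with $C_2\beta\le\frac1{2(m-1)}$, and divide by $\kappa$. ∎

**Choice of cutoffs.** Fix $\varepsilon$ so small that $C_1\varepsilon\le1$ and that all the preceding estimates hold on $\{\varrho<2\varepsilon\}$, together with $\sigma\le2s$ and $s^2/2\le y\le s^2$. Put
$$\Omega_0=\Omega\cap\{\sigma<\varepsilon\},\qquad k_0=\beta\varepsilon/16.$$
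On $\Omega_0\cap\{\kappa\le2k_0\}$ we have $\sigma\le\varepsilon/2$.

Let $k\in(0,k_0)$ be a small parameter, and put $\Omega_1=\Omega_0\cap\{\kappa<k\}$. Until $k$ is fixed, constants may depend on $n$ and $\varepsilon$, but not on $k$. Define two functions $\Phi,\chi:\Omega\to[0,1]$.

* On $\Omega_0$, the function $\Phi$ equals $(\kappa/k)^n$ for $\kappa\le k$ and equals $1$ for $k\le\kappa\le k_0$. It decreases linearly in $\kappa$ to $0$ on $[k_0,2k_0]$, and it vanishes for larger $\kappa$. On $\Omega\setminus\Omega_0$ put $\Phi=0$.
* On $\Omega_0$, the function $\chi$ is a smooth function of $y$ with slope at most $Ck^{-2}$. It equals $0$ for $y\le k^2/(8A_0^2)$ and $1$ for $y\ge k^2/(4A_0^2)$. On $\Omega\setminus\Omega_0$ put $\chi=1$.

Then $\chi=1$ near $\Omega\setminus\Omega_1$. On $\Omega_1\cap\operatorname{supp}\chi$ we have $ck\le s\le Ck$ and $\Phi\ge c$. The vector fields
$$Y_1=\psi^2\Phi X,\qquad Y_2=\chi\psi u^3w,$$
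extended by zero outside $\Omega$, are locally Lipschitz on $M$.

**Divergence of $Y_1$.** Almost everywhere on $\Omega$,
$$\operatorname{div}Y_1=\psi\Phi\,(\psi R+4u^2\lambda)+\psi^2\Phi'.$$
On $\Omega_1$, use Lemmas 5.1 and 6.3 together with $C_1\psi\le1$ and $4u^2\ge2$. They give
$$\operatorname{div}Y_1\ge\psi\Phi\,(c_1\psi s+\lambda_+-Cs^2).$$
Here $s\le2k/\beta$. If $R\le\varepsilon/2$, then $\psi\ge\varepsilon/2$. If $R>\varepsilon/2$, then $\lambda_+\ge\varrho/C-s\ge s$ for small $k$. In both cases the bracket is at least $c(s+\lambda_+)$ for small $k$. Therefore
$$\operatorname{div}Y_1\ge c\,\psi\Phi\varrho\quad\text{on }\Omega_1.\tag{6.2}$$

On $\Omega\setminus\Omega_1$ we have $\lambda\ge-C\sigma^2$ wherever $\Phi\ne0$. Also $\Phi'=0$ almost everywhere there, except on $\Omega_0\cap\{k_0<\kappa<2k_0\}$, where $|\Phi'|\le C$ and $\sigma\ge c$. Thus
$$\operatorname{div}Y_1\ge-C_3\psi\sigma^2\quad\text{on }\Omega\setminus\Omega_1.\tag{6.3}$$

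**Divergence of $Y_2$.** By Lemma 6.2 and Proposition 5.4, on the support of $\nabla\chi$ we have
$$|w(\chi)|\le Ck^{-2}\varrho s^3\le Ck\Phi\varrho.$$
With (6.1), this gives
$$\operatorname{div}Y_2\ge\tfrac12\chi\psi\sigma^2-Ck\,\psi\Phi\varrho\,1_{\Omega_1}.\tag{6.4}$$

**Conclusion.** Let $Y=Y_1+2(C_3+1)Y_2$. Fix $k$ so small that the error term from (6.4) is absorbed by half of the right side of (6.2). Allowing constants now to depend on $k$, we have
$$\operatorname{div}Y\ge c\,\psi s^{n+1},\qquad|Y|\le C\psi s^n\qquad\text{on }\Omega_1,$$
$$\operatorname{div}Y\ge\psi\sigma^2,\qquad|Y|\le C\psi\sigma,\qquad\sigma\ge c\qquad\text{on }\Omega\setminus\Omega_1.$$
Hence $\operatorname{div}Y\ge0$ and $|Y|^{n+1}\le C(\operatorname{div}Y)^n$ almost everywhere on $M$.

By Lemma 3.1, we may apply Lemma 6.1 with $p=n+1$ and $V$ constant. It gives $\operatorname{div}Y=0$. So $\Omega\setminus\Omega_1$ has measure zero and $s=0$ on $\Omega_1$. Therefore $\sigma=0$ on $\Omega$, which is the desired contradiction.

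Thus $w\equiv0$ in every dimension, and Theorem 1 follows from the reduction in Section 2. ∎
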